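# A necessary and sufficient condition for the continuity of magnetic heat kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderix, Hundertmark and Leschke proved that the heat kernel of $(-i\nabla-A)^2+V$ is continuous when $|A|^2$, $\operatorname{div}A$ and $V_+$ are locally in the Kato class and $V_-$ is in the Kato class. We keep only the assumption on $V_-$ and determine exactly for which $A\in L^2_{\rm loc}$ and $V_+\in L^1_{\rm loc}$ the kernel is continuous, on an arbitrary open set and up to its boundary. The criterion uses a gauge-invariant Wiener integral of local Neumann eigenvalues. Whenever the kernel is continuous, a Brownian-bridge formula gives it at every point. We also find the optimal Lorentz-space condition on the magnetic field.

## 1. Introduction

### Setting

Let $d\ge2$ and let $\Lambda\subset\mathbb R^d$ be open and nonempty. Functions on $\Lambda$ are extended by zero. Put
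$$I_\rho m(x)=\int_0^\rho r^{1-d}\int_{B(x,r)}|m(y)|\,dy\,dr .$$
The Kato class $K$ consists of the functions $m$ with $\sup_xI_\rho m(x)\to0$ as $\rho\to0$. By Fubini's theorem this is the usual definition. We write $m\in K_{\rm loc}(\Omega)$ if $1_Sm\in K$ for every compact $S\subset\Omega$.

Throughout the paper we assume only
$$A\in L^2_{\rm loc}(\Lambda;\mathbb R^d),\qquad V_+\in L^1_{\rm loc}(\Lambda),\qquad V_-\in K. \tag{1}$$
Set
$$Du=\nabla u-iAu,\qquad e(u,v)=Du\cdot\overline{Dv}+V_+u\bar v,\qquad e(u)=e(u,u).$$
Let $Q\subset L^2(\Lambda)$ be the closure of $C_c^\infty(\Lambda)$ in the norm $(\int |u|^2+e(u))^{1/2}$. Let $H$ be the self-adjoint operator of the form $\int e(u,v)-V_-u\bar v$ on $Q$. This is $(-i\nabla-A)^2+V$ with Dirichlet conditions. We write $k_t$ for the kernel of $e^{-tH}$, and $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. The symbol $\mathbb E^t_{x,y}$ denotes expectation for the bridge $b$ from $x$ to $y$ in time $t$ of the Brownian motion generated by $\Delta$.

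### Previous results

The following theorem extends the results of Simon [Si] for $A=0$. We state it in our normalization.

**Theorem BHL** [BHL, Theorems 6.1 and 6.3]. *Let $|A|^2,\operatorname{div}A,V_+\in K_{\rm loc}(\mathbb R^d)$ and $V_-\in K$. Then*
$$p_t(x-y)\,\mathbb E^t_{x,y}\Big[1_{\{b\subset\Lambda\}}\exp\Big(-i\int_0^tA(b)\cdot db-\int_0^t(i\operatorname{div}A+V)(b)\,ds\Big)\Big]$$
*is a kernel of $e^{-tH}$, and it is continuous on $(0,\infty)\times\Lambda^2$. If $\Lambda$ is regular, it vanishes continuously on the boundary.*

To my knowledge, these are still the weakest published local conditions in this line of work, apart from what follows from them by a gauge transformation. Later results go in other directions.

- Broderix, Leschke and Müller [BLM] keep these local conditions and allow $V$ to tend to $-\infty$ subquadratically. We do not treat the resulting unbounded semigroups.
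- Fürst and Güneysu [FG] prove Hölder estimates under stronger conditions on $|A|^2$, $\operatorname{div}A$ and $V$.
- Matte [Ma] proves a bridge formula under (1). It holds almost everywhere, with no continuity assertion. Smits [Sm] had observed that continuity can fail for general $A$.
- For $A=0$, Dal Maso and Mosco [DM] developed a Wiener criterion for the vanishing of solutions at a point, and Aizenman and Simon [AS] proved converse theorems showing the necessity of Kato conditions.

### New results

For $x\in\mathbb R^d$ and $r>0$ define
$$\mu(x,r)=\inf_{u\in Q}\frac{\int_{B(x,r)}e(u)}{\int_{B(x,r)}|u|^2},\qquad \delta(x,r)=\min\{1,r^2\mu(x,r)\}.$$
The infimum is over $u$ with nonzero denominator, and $\inf\emptyset=\infty$. For a ball compactly contained in $\Lambda$, $\mu$ is the bottom of the Neumann spectrum of $(-i\nabla-A)^2+V_+$. Such quantities were used at infinity in [KMS] to characterize discreteness of the spectrum. We use them at small scales, and put
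$$W_\rho(x)=\int_0^\rho\delta(x,r)\,\frac{dr}r,\qquad W=W_1:\mathbb R^d\to[0,\infty].$$
Continuity of $W$ always refers to the topology of $[0,\infty]$.

In Section 4 we define a precise version of $k_t$ at every point of $\mathbb R^d\times\mathbb R^d$. Its modulus agrees with any continuous version of $|k_t|$. The first theorem concerns this version.

**Theorem 1 (pointwise criterion).** *Let $x_0\in\mathbb R^d$ and $t>0$.*

*(a) The following are equivalent: $W(x_0)=\infty$; $\;k_t(x_0,x_0)=0$; $\;\sup_y|k_t(x,y)|\to0$ as $x\to x_0$.*

*(b) The following are equivalent: $W$ is continuous at $x_0$; $\;x\mapsto k_t(x,x)$ is continuous at $x_0$; $\;\sup_y\big||k_t(x,y)|-|k_t(x_0,y)|\big|\to0$ as $x\to x_0$.*

To describe the phase, write
$$A=a+\nabla\phi,\qquad\operatorname{div}a=0,\qquad\phi\in H^1_{\rm loc}(\Lambda;\mathbb R).$$
This is always possible, by solving $\Delta\phi=\operatorname{div}A$ [Le, Lemma 1.1]. Let $k^a_t$ be the kernel in the Coulomb gauge $a$. Let $U$ be the largest open subset of $\Lambda$ with $|a|^2+V_+\in K_{\rm loc}(U)$. Since $\phi$ is unique up to a harmonic function, $U$ does not depend on its choice.

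**Theorem 2 (continuity up to gauge).** *The following are equivalent.*

1. *For some $t>0$, $|k_t|$ has a continuous version on $\Lambda^2$.*
2. *$W$ is continuous on $\Lambda$.*
3. *$W=\infty$ on $\Lambda\setminus U$.*
4. *$k^a$ has a continuous version on $(0,\infty)\times\Lambda^2$.*

In particular, if any gauge makes the kernel continuous, the Coulomb gauge does.

**Theorem 3 (main theorem).** *The following are equivalent.*

1. *For some $t>0$, $k_t$ has a continuous version on $\Lambda^2$.*
2. *$k$ has a continuous version on $(0,\infty)\times\Lambda^2$.*
3. *$W$ is continuous on $\Lambda$, and $\phi$ has a continuous version on $U$.*

*In that case the continuous kernel vanishes on $\Lambda^2\setminus U^2$, and for all $x,y\in U$ and $t>0$,*
$$k_t(x,y)=e^{i\phi(x)-i\phi(y)}p_t(x-y)\,\mathbb E^t_{x,y}\Big[1_{\{b\subset U\}}\,e^{-i\int_0^ta(b)\cdot db-\int_0^tV(b)\,ds}\Big].\tag{2}$$
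*Its extension by zero is continuous on $(0,\infty)\times\mathbb R^{2d}$ if and only if $W=\infty$ on $\partial\Lambda$.*

Two consequences can be stated without $W$.

**Corollary 4 (no divergence condition).** *The diagonal $k_t(x,x)$ is continuous and strictly positive on $\Lambda$ if and only if $|A-\nabla\psi|^2+V_+\in K_{\rm loc}(\Lambda)$ for some real $\psi\in H^1_{\rm loc}(\Lambda)$. In that case $U=\Lambda$. In particular, $|A|^2,V_+\in K_{\rm loc}(\Lambda)$ already implies that $|k|$ and $k^a$ are jointly continuous.*

**Corollary 5 (sharp condition on the field).** *Let $d\ge3$, and let $dA=(\partial_jA_l-\partial_lA_j)$ be the magnetic field.*

*(a) If $dA$ is in the Lorentz space $L^{d/2,2}_{\rm loc}(\Lambda)$ and $V_+\in K_{\rm loc}(\Lambda)$, then $k^a$ is jointly continuous.*

*(b) For $\Lambda=\mathbb R^d$ and $V=0$, there is an $A$ with $dA\in L^{d/2,q}$ for all $q>2$ whose kernel is discontinuous in every gauge.*

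*(c) For $\Lambda=\mathbb R^d$ and $V=0$, there is an $A$ with a jointly continuous kernel which satisfies the hypotheses of Theorem BHL in no gauge.*

Thus $dA\in L^{d/2}_{\rm loc}$ gives continuity up to gauge for $d=3,4$, but not for $d\ge5$.

The main step is Proposition 3.3. It constructs solutions of modulus close to $1$ from the smallness of $W_\rho$ alone, without fixing a gauge. Theorem BHL is used only to prove formula (2).

## 2. Preliminaries

### The form domain

We use four standard facts.

- **(Q0)** Bounded $H^1$ functions with compact support in $\Lambda$ belong to $Q$.
- **(Q1)** If $u,v\in Q$, then $|u|\in H^1(\mathbb R^d)$ with $|\nabla|u||\le|Du|$, and $\nabla(u\bar v)=\bar vDu+u\overline{Dv}$ on $\mathbb R^d$.
- **(Q2)** If $u\in Q$, then $Tu:=u/\max(1,|u|)\in Q$ and $e(Tu)\le e(u)$.
- **(Q3)** If $v\in Q$ and $z\in C_c^\infty(\mathbb R^d)$, then $zv\in Q$ and $D(zv)=zDv+v\nabla z$. If $v$ is bounded, this also holds for $z\in H^1(\mathbb R^d)\cap L^\infty$.

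(Q0) follows by mollification and dominated convergence. The others are direct computations for smooth functions. They pass to limits because a bounded sequence in $Q$ that converges in $L^2$ converges weakly in $Q$.

By (Q0), multiplication by $e^{i\psi}$, with $\psi\in H^1_{\rm loc}(\Lambda)$ real, maps the form domain of $A-\nabla\psi$ onto that of $A$ and preserves $e$. Hence $W$ is gauge invariant, and
$$k_t(x,y)=e^{i\phi(x)}k^a_t(x,y)e^{-i\phi(y)}\quad\text{a.e.}\tag{3}$$
Testing $\mu$ with a function equal to $e^{i\psi}$ on the ball gives
$$W_\rho(x)\le C\,I_\rho\big(|A-\nabla\psi|^2+V_+\big)(x)\qquad\text{if }B(x,\rho)\Subset\Lambda.\tag{4}$$

The diamagnetic inequality $|e^{-tH}f|\le e^{t(\Delta+V_-)}|f|$ holds under (1); see, for example, [Ma, Corollary 1.4]. With the Gaussian bound for Kato potentials [Si, §§B.6–B.7], it gives
$$|e^{-tH}f|\le Ce^{Ct}\,p_{2t}*|f|.\tag{5}$$

### Potential theory

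We recall two facts from [AS, §4]. If $n\in K$, then $\|\int_0^sp_\sigma*|n|\,d\sigma\|_\infty\to0$ as $s\to0$. If $n$ also has compact support, its Newtonian potential (logarithmic if $d=2$) is continuous.

Let $M_rw(x)$ be the mean of $w$ over $B(x,r)$, and let $w^*=\lim_{r\to0}M_rw$.

**Lemma 2.1.** *Let $w$ be real and locally bounded on an open set $\Omega$. Suppose $\Delta w=m-n$ with $0\le m\in L^1_{\rm loc}(\Omega)$ and $n\in K_{\rm loc}(\Omega)$.*

*(a) Every point of $\Omega$ is a Lebesgue point of $w$, and $w^*$ is upper semicontinuous.*

*(b) For balls compactly contained in $\Omega$, we have $I_\rho m\le C(|M_{2\rho}w-w^*|+I_{2\rho}n)$. If $n=0$, then also $M_\rho w-w^*\le CI_\rho m$. Here $C=C(d)$.*

*(c) If $w^*$ is continuous, then $m\in K_{\rm loc}(\Omega)$.*

*(d) If $\psi\in H^1_{\rm loc}(\Omega)$ is real and $\Delta\psi\in K_{\rm loc}(\Omega)$, then $\psi$ has a continuous version and $|\nabla\psi|^2\in K_{\rm loc}(\Omega)$.*

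*Proof.* Locally, $w$ is a subharmonic function plus a continuous potential of $n$. So $w^*$ exists everywhere and is upper semicontinuous. The means over $B(x,r)$ of $w-w^*(x)$ and of its positive part therefore both tend to zero. This proves (a).

Part (b) follows from Jensen's formula
$$M_\rho w(x)-w^*(x)=\frac1{|S^{d-1}|}\int_0^\rho\Big(1-\frac{r^d}{\rho^d}\Big)r^{1-d}\int_{B(x,r)}(m-n)\,dy\,dr.$$
Part (c) follows from (b).

In (d), $\psi$ is locally a harmonic function plus a continuous potential. Now apply (c) to $\Delta\psi^2=2|\nabla\psi|^2+2\psi\Delta\psi$. ∎

### The function $W$

**Lemma 2.2.** *There is $N=N(d)$ such that $B(x',r')\subset B(x,r)$ implies $r'^N\delta(x',r')\le r^N\delta(x,r)$.*

*Proof.* By interpolating centres and radii, it suffices to treat $r'=(1-\varepsilon)r$ with $\varepsilon\le\varepsilon_0(d)$. Rescale so that $B=B(x,r)=B(0,1)$. We may assume $\mu(0,1)<1$.

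The smaller ball $B'$ contains $B(0,1-2\varepsilon)$. The trace inequality on spheres, applied to $|u|$, gives
$$\int_{B\setminus B'}|u|^2\le C\varepsilon\int_B\big(|u|^2+e(u)\big).$$
Applying this to near-minimizers for $\mu(0,1)$ yields $\mu(x',r')\le(1-2C\varepsilon)^{-1}\mu(0,1)$. For small $\varepsilon$, the factor is at most $(1-\varepsilon)^{-4C}$. ∎

It follows that
$$\delta(x,r)\le C\int_r^{2r}\delta(x,s)\,\frac{ds}s.\tag{6}$$
It also follows that $\delta(x,\cdot)$ has at most countably many discontinuities. At every other radius $r$, the function $\delta(\cdot,r)$ is continuous at $x$, because
$$B(x,r-|x-y|)\subset B(y,r)\subset B(x,r+|x-y|).$$
So $\int_\rho^1\delta(\cdot,r)\,dr/r$ is continuous for $0<\rho\le1$. We obtain:

- **(W1)** $W$ is lower semicontinuous. In particular, it is continuous wherever it is infinite.
- **(W2)** $W$ is finite and continuous at $x_0$ if and only if $W(x_0)<\infty$ and $\lim_{\rho\to0}\limsup_{x\to x_0}W_\rho(x)=0$.

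## 3. Local solutions

For a ball $B\subset\mathbb R^d$, let $Q(B)$ be the closed subspace of functions in $Q$ that vanish a.e. outside $B$. Call $u\in Q$ a *solution in $B$* if $\int e(u,\varphi)=0$ for all $\varphi\in Q(B)$. The ball need not lie in $\Lambda$.

Testing with $\eta u$, for real $\eta\in C_c^\infty(B)$, and using (Q1), we get
$$\Delta|u|^2=2e(u)\quad\text{in }B.\tag{7}$$
In the next three statements, all constants depend only on $d$.

**Lemma 3.1.** *If $\delta>\delta(x,r)$, there is $v\in Q$ with $|v|\le1$ and*
$$\int_{B(x,r)}\Big(e(v)+r^{-2}(1-|v|)^2\Big)\le C\delta r^{d-2}.$$

*Proof.* If $\delta>1$, take $v=0$. Otherwise choose $u\in Q$ with $M_r|u|^2=1$ and $r^2M_re(u)<\delta$, all means being taken at $x$. Let $m=M_r|u|\le1$. Poincaré's inequality and (Q1) give
$$1-m^2=M_r(|u|-m)^2\le C\delta.$$
Hence $M_r(1-|u|)^2=2(1-m)\le C\delta$. Take $v=Tu$. ∎

The next lemma uses the classical method of harmonic replacement. We apply it to the gauge-invariant product $u\bar v$. It is essential that the final error is linear in $\delta$.

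**Lemma 3.2.** *There are $\theta\in(0,\frac14]$ and $C$ with the following property. Let $u$ be a solution in $B(x,r)$ with $|u|\le1$, and put $E(s)=s^{2-d}\int_{B(x,s)}e(u)$. Then*
$$E(\theta r)\le\tfrac12E(r)+C\delta(x,r).$$

*Proof.* Rescale so that the ball is $B_1=B(0,1)$, and write $E=E(1)$. Fix $\delta>\delta(0,1)$ and take $v$ from Lemma 3.1. The function $w=u\bar v$ satisfies $|w|\le1$ and, by (Q1),
$$\int_{B_1}|\nabla w|^2\le C(E+\delta).$$

Let $h$ be harmonic in $B_1$ with $z=w-h\in H^1_0(B_1)$. The maximum principle gives $|z|\le2$, so $zv\in Q(B_1)$ by (Q3). We have
$$e(u,zv)=\bar z\,e(u,v)+(\nabla w-u\overline{Dv})\cdot\nabla\bar z,$$
and the left side has integral zero. Therefore
$$\|\nabla z\|_2^2=\int\nabla w\cdot\nabla\bar z=\int u\overline{Dv}\cdot\nabla\bar z-\int\bar z\,e(u,v)\le C\sqrt\delta\,\|\nabla z\|_2+C\sqrt{\delta E}.$$
So $\|\nabla z\|_2^2\le C(\delta+\sqrt{\delta E})$. The function $|\nabla h|^2$ is subharmonic, and $\int_{B_1}|\nabla h|^2\le\int_{B_1}|\nabla w|^2$. Hence, for $\theta\le\frac14$,
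$$\int_{B_{2\theta}}|\nabla w|^2\le C\big(\theta^dE+\delta+\sqrt{\delta E}\big).\tag{8}$$

Let $c$ be the mean of $w$ over $B_{2\theta}$, so that $|c|\le1$. Put
$$g=u-cv=(w-c)v+(1-|v|^2)u.$$
Poincaré's inequality and Lemma 3.1 give
$$\int_{B_{2\theta}}|g|^2\le C\theta^2\int_{B_{2\theta}}|\nabla w|^2+C\delta.\tag{9}$$

Choose $\eta\in C_c^\infty(B_{2\theta})$ with $0\le\eta\le1$, $\eta=1$ on $B_\theta$ and $|\nabla\eta|\le C/\theta$. Testing with $\eta^2g$ gives
$$\int\eta^2e(u)=\bar c\int\eta^2e(u,v)-2\int\eta\bar g\,Du\cdot\nabla\eta.$$
By Cauchy–Schwarz, $\int_{B_\theta}e(u)\le C\delta+C\theta^{-2}\int_{B_{2\theta}}|g|^2$. With (8) and (9), this yields
$$E(\theta)\le C\theta^2E+C\theta^{2-d}\sqrt{\delta E}+C\theta^{-d}\delta.$$
Fix $\theta$ with $C\theta^2\le\frac14$. The middle term is then at most $\frac14E+C'\delta$. Let $\delta\downarrow\delta(0,1)$. ∎

**Proposition 3.3.** *For every $x_0\in\mathbb R^d$ and $0<R\le\frac14$, there is a solution $u$ in $B=B(x_0,R)$ with $|u|\le1$ and*
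$$1-(|u|^2)^*(x)\le C\big(W_{4R}(x)+R\big)^{1/2}\qquad\text{for all }x\in B(x_0,R/2).$$

*Proof.* Put $\delta=\delta(x_0,R)+R$ and take $v$ from Lemma 3.1. By (Q1) and Friedrichs' inequality, $\int|\varphi|^2\le CR^2\int e(\varphi)$ on $Q(B)$. So $\int e$ has a unique minimizer $u$ on $v+Q(B)$, and $u$ is a solution in $B$.

Since $Tu\in v+Q(B)$, (Q2) and uniqueness give $|u|\le1$. Moreover,
$$\int_Be(u)\le\int_Be(v)\le C\delta R^{d-2},\qquad\int_B|u-v|^2\le C\delta R^d.$$
As $1-|u|^2\le2(1-|v|)+2|u-v|$, we obtain
$$\int_B(1-|u|^2)\le C\sqrt\delta\,R^d.\tag{10}$$

Fix $x\in B(x_0,R/2)$ and put $\beta=W_{4R}(x)+R$. Since $B\subset B(x,2R)$, Lemma 2.2 and (6) give $\delta\le C\beta$. Let $r_j=\theta^jR/2$, and let $E$ be as in Lemma 3.2, with centre $x$. Summing that lemma over $j$ and using (6), we get
$$\sum_{j\ge0}E(r_j)\le2E(r_0)+C\sum_{j\ge0}\delta(x,r_j)\le C\beta.$$
By (7) and Lemma 2.1(b),
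$$M_{R/2}|u|^2(x)-(|u|^2)^*(x)\le C\int_0^{R/2}E(r)\,\frac{dr}r\le C\sum_jE(r_j)\le C\beta.$$
With (10), this gives $1-(|u|^2)^*(x)\le C(\sqrt\beta+\beta)$. The left side is at most $1$, so the claim follows. ∎

We now pass from local solutions to the semigroup. Define the vector space
$$\mathcal R=\bigcup_{t>0}e^{-tH}L^2(\Lambda).$$

**Lemma 3.4.** *A bounded solution $u$ in $B(x_0,R)$ is a limit in $L^\infty(B(x_0,R/2))$ of elements of $\mathcal R$.*

*Proof.* Take a real $\eta\in C_c^\infty(B(x_0,R))$ equal to $1$ on $B(x_0,3R/4)$. For $\varphi\in Q$, the identity $\int e(u,\eta\varphi)=0$ and (Q1) give
$$\int e(\eta u,\varphi)-V_-\eta u\bar\varphi=\int F\bar\varphi,\qquad F=-2\nabla\eta\cdot Du-u\Delta\eta-V_-\eta u.$$
Take $\varphi=e^{-\sigma H}g$, with $g\in L^2(\Lambda)$ supported in $B(x_0,R/2)$, and integrate over $0<\sigma<s\le1$. By (5) and duality,
$$\|\eta u-e^{-sH}(\eta u)\|_{L^\infty(B(x_0,R/2))}\le C\sup_{B(x_0,R/2)}\int_0^sp_{2\sigma}*|F|\,d\sigma.$$
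The first two terms of $F$ are integrable and vanish on $B(x_0,3R/4)$. The third is in $K$. So the right side tends to zero as $s\to0$. ∎

## 4. The precise kernel and the proof of Theorem 1

If $u\in\mathcal R$, then $Hu\in\mathcal R$, and both are bounded by (5). Testing with $\eta u$ gives
$$\operatorname{div}(\bar uDu)=e(u)-V_-|u|^2-\bar uHu\quad\text{in }\mathbb R^d.\tag{11}$$
The real part reads $\Delta|u|^2=2e(u)-n_u$ with $n_u\in K$. So Lemma 2.1 applies to $|u|^2$ on all of $\mathbb R^d$.

In particular, $|u|^*=((|u|^2)^*)^{1/2}$ exists everywhere and is upper semicontinuous. By polarization, every point is a Lebesgue point of $u\bar v$ for $u,v\in\mathcal R$. Consequently $|(u\bar v)^*|=|u|^*|v|^*$.

By (5), $\mathcal R$ is separable in $L^\infty$. So the set $L$ of common Lebesgue points of its elements has full measure. Define a linear functional $\ell_x$ on $\mathcal R$ as follows.

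- If $x\in L$, put $\ell_x(u)=u^*(x)$.
- If $x\notin L$ and some $v\in\mathcal R$ has $|v|^*(x)=1$, fix such a $v$ and put $\ell_x(u)=(u\bar v)^*(x)$.
- Otherwise put $\ell_x=0$.

In all cases $|\ell_x(u)|=|u|^*(x)$.

Write $\langle f,g\rangle=\int\bar fg$. By (5), there are $\kappa_t(x)\in L^2(\Lambda)$ with
$$\ell_x(e^{-tH}f)=\langle\kappa_t(x),f\rangle,\qquad|\kappa_t(x)|\le Ce^{Ct}p_{2t}(x-\cdot)\ \text{ a.e.}\tag{12}$$
They satisfy $\kappa_{t+s}(x)=e^{-sH}\kappa_t(x)$. The *precise kernel* is
$$k_t(x,y)=\langle\kappa_{t/2}(x),\kappa_{t/2}(y)\rangle=\ell_x(\kappa_t(y)).$$
It is Hermitian, and $k_t(\cdot,y)=\kappa_t(y)$ a.e. By (12), it is a kernel of $e^{-tH}$. The choices made above change $\ell_x$ only by a unimodular factor, so they do not affect $|k_t|$. Since $e^{-sH}$ is injective, $k_t(x,x)=0$ if and only if $\ell_x=0$.

**Lemma 4.1.** *If $|k_t|$ agrees a.e. on $\Omega^2$ with a continuous function $q$, where $\Omega$ is open, then it agrees with $q$ everywhere on $\Omega^2$.*

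*Proof.* For every $y$, the function $|k_t(\cdot,y)|=|\kappa_t(y)|^*$ is everywhere the limit of its means. So for a.e. $y$ we have $|k_t(x,y)|=q(x,y)$ for all $x$. Now fix any $x$ and repeat the argument in the variable $y$. ∎

**Lemma 4.2.** *If $x_n\to x_0$, there are a subsequence and a constant $c$ with $|c|\le1$ such that $\kappa_t(x_n)\to c\,\kappa_t(x_0)$ in $L^2$ for every $t>0$.*

*Proof.* We have $\kappa_t(x_n)=e^{-tH/2}\kappa_{t/2}(x_n)$. By (12), the functions $\kappa_{t/2}(x_n)$ are bounded in $L^2$ and have uniformly small tails. By (5), $e^{-tH/2}1_B$ is Hilbert–Schmidt for every ball $B$. So $\{\kappa_t(x_n)\}$ is relatively compact for every $t$.

Pass to a subsequence with $\kappa_1(x_n)\to\kappa$. Upper semicontinuity of $|e^{-H}f|^*$ gives $|\langle\kappa,f\rangle|\le|\langle\kappa_1(x_0),f\rangle|$ for all $f$. Hence $\kappa=c\,\kappa_1(x_0)$ with $|c|\le1$. The claim for $t>1$ follows by applying the semigroup. For $t<1$ it follows from compactness and the injectivity of $e^{-(1-t)H}$. ∎

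**Proof of Theorem 1.** For $u\in\mathcal R$, the definition of $\mu$ and Lemma 2.1(b) give
$$\int_0^\rho\delta(x,r)\,M_r|u|^2(x)\,\frac{dr}r\le CI_\rho e(u)(x)\le C\Big(\big|M_{2\rho}|u|^2(x)-(|u|^2)^*(x)\big|+I_{2\rho}n_u(x)\Big).\tag{13}$$

(a) If $\ell_{x_0}\ne0$, choose $u$ with $|u|^*(x_0)>0$. The right side of (13) is finite, so $W(x_0)<\infty$.

Conversely, suppose $W(x_0)<\infty$. For small $R$, Proposition 3.3 gives a solution with $|u|^*(x_0)>0$. Lemma 3.4 then gives $\ell_{x_0}\neq0$. This proves the first equivalence.

If $\ell_{x_0}=0$, Lemma 4.2 shows that $\kappa_{t/2}(x)\to0$ as $x\to x_0$. Hence $\sup_y|k_t(x,y)|\to0$. The converse holds because $|k_t(\cdot,x_0)|$ is the limit of its means.

(b) If $W(x_0)=\infty$, all three statements hold, by (a) and (W1). So assume $W(x_0)<\infty$, that is, $\ell_{x_0}\neq0$.

Along a subsequence as in Lemma 4.2, we have $k_t(x_n,x_n)\to|c|^2k_t(x_0,x_0)$. We also have $|k_t(x_n,y)|\to|c||k_t(x_0,y)|$ uniformly in $y$. Therefore each of the two statements about $k_t$ is equivalent to:

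$(*)$ Every constant $c$ arising in Lemma 4.2 at $x_0$ has modulus $1$.

Suppose $(*)$ holds. Choose $u\in\mathcal R$ with $|u|^*(x_0)=1$. Then $|u|^*$ is continuous at $x_0$. As $(x,\rho)\to(x_0,0)$, the right side of (13) tends to zero, while $M_r|u|^2(x)\to1$ uniformly in $r\le\rho$. So $W$ is continuous at $x_0$, by (W2).

Conversely, suppose $W$ is continuous at $x_0$, and let $\varepsilon>0$. By (W2), Proposition 3.3 and Lemma 3.4, there is $u\in\mathcal R$ with $1-\varepsilon\le|u|^*\le1+\varepsilon$ in a neighbourhood of $x_0$. Since $|u|^*(x_n)\to|c|\,|u|^*(x_0)$, we get $|c|\ge(1-\varepsilon)/(1+\varepsilon)$. This proves $(*)$. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** By gauge invariance we may assume $A=a$.

The implication 4⇒1 is trivial, and 1⇒2 follows from Lemma 4.1 and Theorem 1(b). By (4) and (W2), $W$ is always finite and continuous on $U$. With (W1), this gives 3⇒2.

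Now assume 2. We prove 3 and 4. By $(*)$ and Theorem 1(a), $|u|^*$ is continuous on $\Lambda$ for every $u\in\mathcal R$. By polarization, so is $(v\bar u)^*$ for all $u,v\in\mathcal R$.

Let $x_0\in\Lambda$ with $W(x_0)<\infty$. Choose $u\in\mathcal R$ and a ball $B\Subset\Lambda$ centred at $x_0$ on which $\varrho=|u|^*$ is bounded away from zero. Lemma 2.1(c) gives $e(u)\in K_{\rm loc}(B)$.

Since $u$ is bounded, $\nabla u=Du+iau\in L^2(B)$. So $\sigma=u/\varrho$ is an $H^1$ map into the unit circle. It has the standard lifting $\sigma=e^{i\vartheta}$ with $\vartheta\in H^1(B;\mathbb R)$. Indeed, the real field $-i\bar\sigma\nabla\sigma$ is curl free, so it equals some $\nabla\vartheta$, and then $\sigma e^{-i\vartheta}$ is constant.

Put $j=\nabla\vartheta-a$. Then
$$e(u)=|\nabla\varrho|^2+\varrho^2|j|^2+\varrho^2V_+,\qquad\operatorname{Im}(\bar uDu)=\varrho^2j.$$
Hence $|\nabla\varrho|^2$, $|j|^2$ and $V_+$ belong to $K_{\rm loc}(B)$.

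The imaginary part of (11) is $\operatorname{div}(\varrho^2j)=-\operatorname{Im}(\bar uHu)$. Test it with $\varrho^{-2}\eta\in H^1_0(B)$, where $\eta\in C_c^\infty(B)$. Using $\operatorname{div}a=0$, we obtain
$$\Delta\vartheta=\operatorname{div}j=-\varrho^{-2}\operatorname{Im}(\bar uHu)-2\varrho^{-1}\nabla\varrho\cdot j\ \in K_{\rm loc}(B).$$
By Lemma 2.1(d), $\vartheta$ is continuous and $|\nabla\vartheta|^2\in K_{\rm loc}(B)$. So $|a|^2=|\nabla\vartheta-j|^2\in K_{\rm loc}(B)$. Thus $x_0\in U$, which proves 3.

Moreover, $u=\varrho e^{i\vartheta}$ is continuous and nonzero on $B$. So every $v\in\mathcal R$ has the continuous version $(v\bar u)^*/\bar u$ on $B$. At a point where $W=\infty$, every $|v|^*$ tends to zero. Hence $\Lambda\subset L$, and $x\mapsto\ell_x(v)$ is continuous on $\Lambda$ for all $v\in\mathcal R$.

Thus $\kappa_s$ is weakly continuous on $\Lambda$. By Lemma 4.2 it is norm continuous. Statement 4 now follows from
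$$k_t(x,y)=\langle\kappa_s(x),e^{-(t-2s)H}\kappa_s(y)\rangle,\qquad t>2s.\tag{14}$$
∎

**Proof of Theorem 3.**

*The equivalence.* The implication 2⇒1 is trivial. If $W$ is continuous on $\Lambda$, then $U=\{x\in\Lambda:W(x)<\infty\}$. By Theorems 1 and 2, $k^a$ is then jointly continuous, vanishes on $\Lambda^2\setminus U^2$, and is positive on the diagonal of $U$. So (3) gives 3⇒2.

Assume 1. Then $W$ is continuous on $\Lambda$ by Theorem 2. Let $x_0\in U$. Use (3) with a suitable fixed $y$ near $x_0$. It shows that $e^{i\phi}$ has a continuous version near $x_0$. A local branch of the logarithm gives $e^{i\phi}=e^{i\psi}$ on a small ball, with $\psi$ continuous and in $H^1$. Then $\nabla\phi=\nabla\psi$, so $\phi$ has a continuous version on that ball. This proves 3.

*The boundary.* If $W=\infty$ on $\partial\Lambda$, then $\kappa_s(x)\to0$ as $x$ approaches any boundary point. By (14) and Lemma 4.1, the extension by zero is jointly continuous. The converse follows from Lemma 4.1 with $\Omega=\mathbb R^d$ and Theorem 1(a).

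*The bridge formula.* By (3) we may assume $A=a$.

We first show that $C_c^\infty(U)$ is dense in $Q$. By (4), the relatively closed set $Z=\Lambda\setminus U$ is locally contained in the set where the Newtonian potential of an integrable function is infinite. So $Z$ is polar, and in particular a null set.

Given $\varphi\in C_c^\infty(\Lambda)$, the compact set $Z\cap\operatorname{supp}\varphi$ therefore has zero capacity. So there are smooth $0\le\zeta_n\le1$, equal to $1$ near this set, with $\zeta_n\to0$ in $H^1$ and a.e. By dominated convergence, $(1-\zeta_n)\varphi\to\varphi$ in $Q$. This proves the density.

Exhaust $U$ by increasing open sets $U_n\Subset U$, and let $H_n$ be the Dirichlet operator on $U_n$. For large $\lambda$, the function $(H_n+\lambda)^{-1}1_{U_n}f$ is the projection of $(H+\lambda)^{-1}f$ onto the closure of $C_c^\infty(U_n)$, orthogonal for the form of $H+\lambda$. So these resolvents converge strongly. By the functional calculus, $e^{-tH_n}1_{U_n}\to e^{-tH}$ strongly.

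Choose real $\chi_n\in C_c^\infty(U)$ equal to $1$ on $U_n$. The potentials $\chi_na$ and $\chi_nV$ satisfy the hypotheses of Theorem BHL, since $\operatorname{div}(\chi_na)=a\cdot\nabla\chi_n\in K$.

The events $\{b\subset U_n\}$ increase to $\{b\subset U\}$. On the $n$-th event, the Itô integral in (2) is by definition $\int(\chi_na)(b)\cdot db$. These definitions are consistent, by the locality of stochastic integrals.

Fix $t$. Let $G^\Omega$ be the right side of (2), with $\phi=0$ and with $\Omega$ in place of $U$. Let $q^\Omega$ be the same expression with $a=0$ and with $-V_-$ in place of $V$. By Theorem BHL, $G^{U_n}$ is the continuous kernel of $e^{-tH_n}$, and each $q^\Omega$ is continuous on $\Omega^2$. Furthermore,
$$|G^U-G^{U_n}|\le q^U-q^{U_n}\downarrow0.$$
By Dini's theorem, the convergence is locally uniform on $U^2$. So $G^U$ is continuous on $U^2$. Testing against functions in $C_c(U)$ shows that it equals $k_t$ there. ∎

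## 6. Proofs of the corollaries

**Proof of Corollary 4.** By Theorem 1, the diagonal is continuous and positive on $\Lambda$ exactly when $W$ is continuous and finite there. The Kato condition implies this, by (4) and (W2). Conversely, if $W$ is continuous and finite, Theorem 2 gives $U=\Lambda$, and we may take $\psi=\phi$. The last assertion follows from Theorem 2 and (3). ∎

**Proof of Corollary 5.**

(a) Since $\operatorname{div}a=0$, we have $\Delta a_l=\sum_j\partial_j(dA)_{jl}$. So locally $|a|\le C+C|x|^{1-d}*|1_S\,dA|$ for a compact $S\subset\Lambda$. O'Neil's inequality [ON] states that convolution with $|x|^{1-d}$ maps $L^{d/2,2}$ into $L^{d,2}$. Hence $|a|^2\in L^{d/2,1}_{\rm loc}$.

Finally, $L^{d/2,1}\subset K$. This follows from Hölder's inequality with $|x|^{2-d}\in L^{d/(d-2),\infty}$ and the absolute continuity of the $L^{d/2,1}$ norm. Now apply Corollary 4.

(c) Choose a smooth $f:(0,\infty)\to[0,\frac12]$ with $f(r)=|\log r|^{-1/2}$ for small $r$ and $f(r)=0$ for $r\ge\frac12$. Put
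$$A_0(x)=f(|x|)\,|x|^{-2}(-x_2,x_1,0,\dots,0).$$
Then $A_0\in L^2\cap W^{1,1}$ and $\operatorname{div}A_0=0$. Near the origin, $|dA_0|\le C|x|^{-2}|\log|x||^{-1/2}$. So $dA_0\in L^{d/2,q}$ for all $q>2$.

We claim that $W(0)=\infty$ for the potential $\varepsilon A_0$ whenever $0<\varepsilon\le1$. We use the circle argument of Laptev and Weidl [LW].

Let $(s,\alpha)$ be polar coordinates in the $(x_1,x_2)$-plane. The angular component of $Du$ is $s^{-1}(\partial_\alpha-i\gamma)u$, where $\gamma=\varepsilon s|A_0|\in[0,\frac12]$ does not depend on $\alpha$. Fourier expansion in $\alpha$ gives
$$\int_{B(0,r)}|Du|^2\ge\varepsilon^2\int_{B(0,r)}|A_0|^2|u|^2.$$
For small $r$, we have $|A_0|^2\ge c/(r^2|\log r|)$ on $S=B(0,r)\cap\{s>r/2\}$. Poincaré's inequality and (Q1) then give
$$\int_{B(0,r)}|u|^2\le Cr^2\int_{B(0,r)}|\nabla|u||^2+C\int_S|u|^2\le C\varepsilon^{-2}r^2|\log r|\int_{B(0,r)}|Du|^2.$$
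So $\delta(0,r)\ge c\varepsilon^2/|\log r|$, which proves the claim.

Take $A=A_0$ and $\phi=0$. Since $A_0$ is smooth away from the origin, condition 3 of Theorem 2 holds. So the kernel is jointly continuous. By (4), there is no $\psi$ with $|A_0-\nabla\psi|^2\in K_{\rm loc}(\mathbb R^d)$.

(b) Let $\xi_n=(4^{-n},0,\dots,0)$ and $r_n=4^{-n}/2$, and put
$$A(x)=\sum_{n\ge1}2^{-n}r_n^{-1}A_0\big((x-\xi_n)/r_n\big).$$
The summands have disjoint supports. The rescaling preserves the $L^{d/2,q}$ norm of the field, so $dA\in L^{d/2,q}$ for all $q>2$.

The claim in (c) and scaling give $W(\xi_n)=\infty$ for all $n$. On the other hand,
$$\int|A|^2|x|^{2-d}\,dx\le C\sum_n4^{-n}<\infty,$$
so $W(0)<\infty$ by (4). Thus $W$ is discontinuous at $0$. By Theorem 2, the gauge-invariant function $|k_t|$ has no continuous version for any $t>0$. ∎
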